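\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introque}[introthm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title[The Stable Witt Index of Three Quadratic Forms]
{The Stable Witt Index of Three Quadratic Forms is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the real numbers, the Witt index of large multiples of a quadratic form,
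or of a nonsingular pair of forms, is given by signatures.
We prove that no computable invariant plays this role for three forms:
the limit of $i(n\times Q)/n$, where $i$ is the largest dimension of a common
totally isotropic subspace, is an uncomputable function of the nonsingular
rational triple $Q$. This holds over every real field.
In contrast, subspaces of half the dimension obey an asymptotic form of
Pfister's local--global principle.
We deduce that it is decidable whether some multiple of a nonsingular system
of $r$ forms vanishes on a real subspace of relative dimension
$\kappa\in(0,\frac12]$ precisely when $r\leq 2$ or $\kappa=\frac12$.
The negative results combine a reduction from arbitrary systems to triples with
the theorem $\mathrm{MIP}^*=\mathrm{RE}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Q=(q_1,\dots,q_r)$ be a system of quadratic forms on an $N$-dimensional
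vector space $V$ over a field $K$ in which $2\neq 0$.
Its \emph{Witt index} $i(Q)$ is the largest dimension of a subspace on
which all the $q_j$ vanish. The orthogonal sum of $n$ copies of $Q$, a system on
$V^n$, is denoted $n\times Q$, and $Q$ is \emph{nonsingular}
if some linear combination of its members is nondegenerate.

For a single nondegenerate form $q$, Pfister's local--global principle
\cite{Pfister66} says that the signatures of $q$ decide whether
$i(n\times q)=\frac12 nN$ for some $n$.
First \cite{First} extended this to systems. He calls $Q$ \emph{hyperbolic}
if $V$ is a direct sum of two totally isotropic subspaces, and proves that
$Q$ has a hyperbolic multiple if and only if the involution-trace form of its
algebra of adjoints has signature $0$. For nonsingular pairs he finds a second
criterion, in terms of signatures of forms on $V$ itself, and he asks what
happens with more than two forms. (Singular pairs are studied in \cite{Xu}.)

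The signature of a real form does more than detect hyperbolicity: it gives the
Witt index of every multiple. A full theory of signatures for systems
should therefore account for the \emph{stable Witt index}
\[
\iota(Q)=\lim_{n\to\infty}\frac{i(n\times Q)}{n}.
\]
There is some reason to expect such a theory over $\R$.
A theorem of Bohnenblust says that $\iota(Q)>0$ if and only if the span of $Q$
contains no definite form. For nonsingular pairs, theorems of Amer and Witt
yield the formula
\begin{equation}\label{EQ:pairs}
\iota(Q)=\min_q \tfrac12\,(N-|\sgn q|),
\end{equation}
where $q$ ranges over the nondegenerate forms in the span
(Proposition~\ref{PR:pairs}).

\medskip

Our main result is that for three forms there is no such formula, whichever
computable invariants one allows in it.
When $Q$ is defined over $\Q$, we write $i_K(Q)$ and $\iota_K(Q)$ for the
invariants of its scalar extension to $K$. A field is \emph{real}
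if it admits an ordering.

\begin{introthm}\label{TH:A}
Fix a rational number $0<\kappa<\frac12$. There is an algorithm which turns a
Turing machine $M$ into a nonsingular triple $Q_M$ of quadratic forms
over $\Q$, in $N=N(M)$ variables, such that for every real field $K$:
\begin{enumerate}[label=(\roman*)]
\item If $M$ halts, then $\iota_K(Q_M)=\kappa N$, and
$i_K(n\times Q_M)=\kappa nN$ for some $n\in\N$.
\item If $M$ does not halt, then $\iota_K(Q_M)\leq \kappa N-1$.
\end{enumerate}
Consequently, no algorithm computes $\iota_K$ on nonsingular rational triples,
even up to a fixed additive error.
\end{introthm}

The theorem applies to $K=\R$, although each individual number
$i_\R(n\times Q)$ is computable by Tarski's theorem. It implies that every
effectively listed family of upper bounds for $\iota_\R$, for instance bounds
coming from signatures of auxiliary forms, misses the true value by an
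arbitrarily large amount on some triple (Corollary~\ref{CR:no-formula}).
If the number of forms is not restricted, then even the order of magnitude
is out of reach.

\begin{introthm}\label{TH:B}
Let $K$ be a real field and let $C\geq 1$. No algorithm takes a system $Q$ of
quadratic forms over $\Q$ and returns a rational number between
$C^{-1}\iota_K(Q)$ and $C\iota_K(Q)$.
\end{introthm}

The number $\kappa$ in Theorem~\ref{TH:A} can be arbitrarily close to
$\frac12$. At $\frac12$ the behaviour changes: a local--global principle holds,
and it is enough to satisfy the local conditions approximately.

\begin{introthm}\label{TH:C}
Let $Q$ be a nonsingular system in $N\geq 1$ variables over a field $K$ of
characteristic not $2$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $i(n\times Q)=\frac12 nN$ for some $n\in\N$.
\item $\iota(Q)>\frac N2-\frac1{4N^2}$.
\item $\iota(Q_R)>\frac N2-\frac1{4N^2}$ for every real closure $R$ of $K$.
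\end{enumerate}
In (a) one can take $n$ to be a power of $2$, and $n=2$ if $K$ is real closed.
\end{introthm}

Together, these results determine how far an effective principle of
Pfister's kind extends.

\begin{introcor}\label{CR:D}
Fix $r\in\N$ and a rational number $0<\kappa\leq\frac12$.
Let $Q$ range over the nonsingular systems of $r$ rational quadratic forms, and
let $N$ denote the number of variables of $Q$. Call $n\in\N$ a
\emph{multiplier} for $Q$ if $i_\R(n\times Q)\geq\kappa nN$.
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $r\leq 2$ or $\kappa=\frac12$.
\item $4$ is a multiplier for every $Q$ with $\iota_\R(Q)\geq \kappa N$.
\item The least multiplier, when there is one, is bounded by a total computable
function of $Q$.
\item It is decidable whether $Q$ has a multiplier.
\item It is decidable whether $\iota_\R(Q)\geq\kappa N$.
\end{enumerate}
\end{introcor}

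The source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of
Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}. We use it in the form
proved by Bowen, Chapman and Vidick \cite{BCV}, which supplies rational
solutions. The passage from there to systems with \emph{many} forms, and hence
Theorem~\ref{TH:B}, is assembled from known ideas.
Games are turned into graphs as in \cite{FGLSS} and \cite{MRV}; see \cite{MSSV}
for related undecidability results on graphs. Graphs are turned into systems by
the symmetric analogue of a construction studied for alternating forms in
\cite{BCGQS}. We observe that the stable Witt index of the resulting system is a
real version of Roberson's projective packing number \cite{Roberson}.

The new step is Theorem~\ref{TH:three}, which replaces any system by a
nonsingular triple while controlling the Witt indices of all multiples at once.
Two of the three forms force a large isotropic subspace to be close to a sum of
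graphs of isometries. The third form then imposes a separate equation on every
pair of summands, so it can do the work of arbitrarily many forms.

The gap in Theorem~\ref{TH:A} is small compared with $N$, and we leave the
following open.

\begin{introque}
Is there $\varepsilon>0$ such that no algorithm approximates
$\iota_\R(Q)/N$ to within $\varepsilon$ for all nonsingular rational triples $Q$?
\end{introque}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:examples} describes
the stable Witt index of pairs and of systems attached to graphs.
The reduction to three forms occupies Section~\ref{sec:three}.
Section~\ref{sec:games} recalls what we need about games, and
Theorems~\ref{TH:A} and~\ref{TH:B} are deduced in Section~\ref{sec:AB}.
Theorem~\ref{TH:C} and Corollary~\ref{CR:D} are proved in Section~\ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

Fields have characteristic different from $2$, vector spaces are
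finite-dimensional, and systems are finite. A quadratic form $q$ and the
symmetric bilinear form with $q(x,x)=q(x)$ share the same letter, which we also
use for $n\times q$ when $n$ is understood.
The standard inner product on $K^n$ is written $x\cdot y$, and $|x|^2=x\cdot x$.
Turing machines are run on the empty input.

A subspace is \emph{totally isotropic} for $Q$ if every member of $Q$
vanishes on it. Direct sums of such subspaces show that
\[
i((m+n)\times Q)\geq i(m\times Q)+i(n\times Q).
\]
By Fekete's lemma, the limit defining $\iota(Q)$ exists, and
\begin{equation}\label{EQ:sup}
\iota(Q)=\sup_n \frac{i(n\times Q)}{n},
\qquad
\iota(c\times Q)=c\,\iota(Q)\quad (c\in\N).
\end{equation}

For a rational system $Q$ and an integer $k$, the statement $i_K(Q)\geq k$ is a
first-order sentence about $K$. By Tarski's theorem \cite{Tarski}, its truth value
is the same in all real closed fields and can be computed.
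A real field contains $\Q$ and lies in a real closed field, so we obtain:

\begin{lem}\label{LM:sandwich}
If $Q$ is a rational system and $K$ is a real field, then
$i_\Q(Q)\leq i_K(Q)\leq i_\R(Q)$ and
$\iota_\Q(Q)\leq \iota_K(Q)\leq \iota_\R(Q)$.
\end{lem}

Accordingly, we shall construct isotropic subspaces over $\Q$ and bound their
dimension over $\R$.

\section{Examples}\label{sec:examples}

\begin{example}\label{EX:bounds}
A real form $q$ in $N$ variables with $a$ positive and $b$ negative eigenvalues
satisfies $i(n\times q)=n(N-\max\{a,b\})$. Thus $\iota(q)=i(q)$, and this equals
$\frac12(N-|\sgn q|)$ when $q$ is nondegenerate.

This gives many upper bounds for a real system $Q=(q_1,\dots,q_r)$.
Let $X_1,\dots,X_r$ be symmetric $d\times d$ matrices. If $U$ is totally isotropic
for $n\times Q$, then $U\otimes\R^d$ is totally isotropic for
$n\times\sum_j q_j\otimes X_j$. Hence
\[
\iota(Q)\leq \tfrac1d\, i\Big(\sum_j q_j\otimes X_j\Big).
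\]
\end{example}

For pairs, the bounds with $d=1$ are already sharp. This follows
directly from classical results.

\begin{prp}\label{PR:pairs}
Let $Q$ be a nonsingular pair over $\R$. Then \eqref{EQ:pairs} holds, and
$i(4\times Q)=4\iota(Q)$.
\end{prp}

\begin{proof}
Let $\mu$ be the right-hand side of \eqref{EQ:pairs}. We have $\iota(Q)\leq\mu$
by Example~\ref{EX:bounds}, so it suffices to show $i(4\times Q)\geq 4\mu$.

By Amer's theorem \cite{Amer}, the Witt index of a pair $(f,g)$ over a field $K$
equals that of the single form $f+tg$ over $K(t)$.
Thus $i(4\times Q)$ is the Witt index of the nondegenerate form
$\psi=4\times(q_1+tq_2)$ over $\R(t)$. At any ordering of $\R(t)$, the signature
of $\psi$ equals $4\sgn(q_1+aq_2)$ for some $a\in\R$ with $q_1+aq_2$
nondegenerate. Its absolute value is therefore at most $4(N-2\mu)$.

The anisotropic part $\psi_0$ of $\psi$ has even dimension and trivial signed
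discriminant, so its dimension is $0$ or at least $4$. By a theorem of
Witt \cite{Witt}, an anisotropic form of dimension at least $3$ over $\R(t)$ is
definite at some ordering. In both cases $\dim\psi_0\leq 4(N-2\mu)$, which means
that $i(\psi)\geq 4\mu$.
\end{proof}

Next, let $\Gamma$ be a finite simple graph. We denote by $Q_\Gamma$ the system
having a variable $x_v$ for each vertex $v$ and a form $x_vx_w$ for each edge
$\{v,w\}$. A \emph{packing} of $\Gamma$ in $K^n$ is a family of subspaces
$S_v\subseteq K^n$ such that $S_v\perp S_w$ whenever $v$ and $w$ are adjacent.
Its \emph{size} is $\sum_v\dim S_v$.

\begin{prp}\label{PR:graphs}
$i_K(n\times Q_\Gamma)$ is the largest size of a packing of $\Gamma$ in $K^n$.
\end{prp}

\begin{proof}
Vectors in the space of $n\times Q_\Gamma$ are families $u=(u_v)_v$ with
$u_v\in K^n$, and the forms are $u\mapsto u_v\cdot u_w$.
A packing gives the totally isotropic subspace $\bigoplus_vS_v$.

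Conversely, let $U$ be totally isotropic. Order the vertices and put
\[
S_v=\{u_v \mid u\in U,\ u_{v'}=0\text{ for all }v'<v\}.
\]
These are the successive quotients of a filtration of $U$, so
$\sum_v\dim S_v=\dim U$. Let $v<w$ be adjacent, and let $u,u'\in U$
represent elements $u_v\in S_v$ and $u'_w\in S_w$.
Polarization gives $u_v\cdot u'_w+u_w\cdot u'_v=0$. Since $u'_v=0$, we get
$S_v\perp S_w$.
\end{proof}

Recall that the \emph{lexicographic product} $\Gamma[\Delta]$ has as vertices
the pairs $(v,w)$ with $v\in\Gamma$ and $w\in\Delta$. Two pairs $(v,w)$,
$(v',w')$ are adjacent if $v,v'$ are adjacent, or if $v=v'$ and $w,w'$ are
adjacent.

\begin{lem}\label{LM:lex}
We have
\[
\iota_\Q(Q_{\Gamma[\Delta]})\geq\iota_\Q(Q_\Gamma)\,\iota_\Q(Q_\Delta)
\qquad\text{and}\qquad
\iota_\R(Q_{\Gamma[\Delta]})\leq\iota_\R(Q_\Gamma)\,\iota_\R(Q_\Delta).
\]
\end{lem}

\begin{proof}
Packings $(S_v)$ of $\Gamma$ in $\Q^n$ and $(S'_w)$ of $\Delta$ in $\Q^{n'}$ give
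the packing $(S_v\otimes S'_w)$ of $\Gamma[\Delta]$ in $\Q^{nn'}$.
This proves the first inequality.

Let $(S_{v,w})$ be a packing of $\Gamma[\Delta]$ in $\R^n$.
The spaces $S_v=\sum_wS_{v,w}$ form a packing of $\Gamma$.
For fixed $v$, the $S_{v,w}$ form a packing of $\Delta$ in $S_v$, which is
isometric to $\R^{\dim S_v}$. By \eqref{EQ:sup} and Proposition~\ref{PR:graphs},
\[
\sum_{v,w}\dim S_{v,w}\leq \iota_\R(Q_\Delta)\sum_v\dim S_v
\leq \iota_\R(Q_\Delta)\,\iota_\R(Q_\Gamma)\,n. \qedhere
\]
\end{proof}

\section{Reduction to Three Forms}\label{sec:three}

This section is devoted to the following theorem.

\begin{thm}\label{TH:three}
Let $Q=(q_1,\dots,q_r)$ be a system on $V=\Q^N$ with $r\geq 1$, let
$1\leq k\leq N$ be an integer and let $0<\kappa<\frac12$ be rational.
From these data one can compute a nonsingular rational triple $Q'$ in $N'$
variables such that $k':=\kappa N'$ is an integer and, for all $n\in\N$:
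\begin{enumerate}[label=(\roman*)]
\item $i_\R(n\times Q')\leq nk'$.
\item If $i_\Q(n\times Q)\geq nk$, then $i_\Q(4n\times Q')=4nk'$.
\item $nk-i_\R(n\times Q)\leq r(2r+1)\big(nk'-i_\R(n\times Q')\big)$.
\end{enumerate}
\end{thm}

It is essential that the constant in (iii) does not depend on $n$.

We begin with the construction. Since $1/\kappa>2$, we can find $c\in\N$ such
that, with $k'=rk+rN+c$, the number $N'=k'/\kappa$ is an integer and
\[
p:=N'-(rk+3rN+2c)\geq 0.
\]
The integers $c$ and $p$ serve only to adjust the ratio $k'/N'$.
Let $W\subseteq V$ be spanned by the first $k$ standard basis vectors.
Define $V'=V_0\oplus V_1\oplus\dots\oplus V_{r+1}$ as follows:
\begin{itemize}
\item $V_0=W^r\oplus V^r\oplus\Q^p$, with coordinates
$(w_1,\dots,w_r,\,x_1,\dots,x_r,\,u)$;
\item $V_j=V\oplus V$ for $1\leq j\leq r$, with coordinates $(y_j,z_j)$;
\item $V_{r+1}=\Q^c\oplus\Q^c$, with coordinates $(y_{r+1},z_{r+1})$.
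\end{itemize}
Then $\dim V'=N'$. Equip the summands with the forms
\[
\phi_0=\sum_{j=1}^r\big(|x_j|^2-|w_j|^2\big)+|u|^2,
\qquad
\phi_j=|z_j|^2-|y_j|^2\quad(1\leq j\leq r+1).
\]
The triple is $Q'=(f,g,h)$, where
\begin{gather*}
f=\sum_{j=0}^{r+1}\phi_j,\qquad g=\sum_{j=0}^{r+1}j\,\phi_j,\\
h=\sum_{j=1}^r q_j(x_j)
+2\sum_{j=1}^r(x_j\cdot z_j-w_j\cdot y_j)
+2\sum_{j=2}^r(z_1\cdot z_j-y_1\cdot y_j).
\end{gather*}
The same formulas describe $n\times Q'$, with $w_j\in W^n$, $x_j\in V^n$, and so on.

\begin{proof}[Proof of Theorem~\ref{TH:three}]
(i) The form $f$ is diagonal with entries $\pm1$, and exactly $k'$ of them are
negative. Hence $Q'$ is nonsingular and $i_\R(n\times Q')\leq nk'$.

\smallskip

(ii) Let $S\subseteq V^n$ be totally isotropic for $n\times Q$, of dimension $nk$.
Then $S^4\subseteq V^{4n}$ is totally isotropic for $4n\times Q$.
The standard inner product restricts on $S^4$ to
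$4\times\langle a_1,\dots,a_{nk}\rangle$ with positive rational $a_l$.
Each $a_l$ is a sum of four rational squares, so
$4\times\langle a_l\rangle\cong 4\times\langle 1\rangle$ by the four-square identity.
Thus $S^4$ is isometric to $W^{4n}$. Witt's extension theorem provides a rational
orthogonal transformation $T$ of $V^{4n}$ with $T(W^{4n})=S^4$.

Consider the subspace of $V'^{\,4n}$ given by
\[
x_j=Tw_j,\quad z_j=Ty_j\quad(1\leq j\leq r),\qquad u=0,\qquad z_{r+1}=y_{r+1}.
\]
It has dimension $4nk'$, and every $\phi_j$ vanishes on it. The mixed terms of $h$
vanish on it because $T$ is orthogonal, and $q_j(Tw_j)=0$ because $Tw_j\in S^4$.
Together with (i), this proves (ii).

\smallskip

(iii) Extend scalars to $\R$, keeping the same notation.
Let $U\subseteq V'^{\,n}$ be totally isotropic for $n\times Q'$, and write
$\dim U=nk'-\delta$. We must find a totally isotropic subspace for $n\times Q$ of
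dimension at least $nk-r(2r+1)\delta$. Put $U_j=U\cap V_j^n$.

\smallskip

\noindent\emph{Step 1. We have $\dim U_0\geq nrk-\delta$, and
$\dim U_j\geq nN-\delta$ for $1\leq j\leq r$.}

The form $g-jf=\sum_l(l-j)\phi_l$ has radical $V_j$. Therefore $U/U_j$ embeds as
a totally isotropic subspace for the $n$-fold multiple of the nondegenerate form
$\psi_j=\bigoplus_{l\neq j}(l-j)\phi_l$.
The forms $\phi_1,\dots,\phi_{r+1}$ are hyperbolic, and $\phi_0$ has Witt index
$rk$. It follows that $i(\psi_0)=k'-rk$, and $i(\psi_j)=k'-N$ for $1\leq j\leq r$.
Now use $\dim U_j\geq\dim U-n\,i(\psi_j)$.

\smallskip

For $1\leq j\leq r$, the vanishing of $f$ on $U_j$ says that $|z_j|=|y_j|$ there.
Hence $U_j$ is the graph of an isometric embedding $T_j:Y_j\to V^n$, where
$Y_j\subseteq V^n$ has codimension at most $\delta$ by Step~1.
Extend $T_1$ to an orthogonal transformation $T$ of $V^n$.

\smallskip

\noindent\emph{Step 2. For $1\leq j\leq r$, the maps $T_j$ and $T$ agree on
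$Y_1\cap Y_j$.}

Assume $j\geq 2$ and let $y\in Y_1\cap Y_j$. The vectors $(y,Ty)\in U_1$ and
$(y,T_jy)\in U_j$ are orthogonal with respect to $h$, that is,
$Ty\cdot T_jy=|y|^2$. Since $|Ty|=|T_jy|=|y|$, we get $|Ty-T_jy|^2=0$.

\smallskip

\noindent\emph{Step 3. For $1\leq j\leq r$, the linear map
$U_0\to V^n$ given by $(w,x,u)\mapsto x_j-Tw_j$ has rank at most $2\delta$.}

Let $(w,x,u)\in U_0$ and $y\in Y_1\cap Y_j$. By Step~2, $(y,Ty)\in U_j$.
Orthogonality of these two vectors with respect to $h$ reads
\[
x_j\cdot Ty=w_j\cdot y=Tw_j\cdot Ty.
\]
So the image of the map is orthogonal to $T(Y_1\cap Y_j)$, which has codimension
at most $2\delta$ in $V^n$.

\smallskip

\noindent\emph{Step 4. Conclusion.}

Let $U_0'\subseteq U_0$ be the common kernel of the $r$ maps of Step~3. Then
$\dim U_0'\geq nrk-(2r+1)\delta$. Since $\phi_0$ vanishes on $U_0$, a vector of
$U_0$ with $w=0$ is zero. Thus $U_0'$ projects isomorphically onto a subspace
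$Y\subseteq (W^n)^r$ of codimension at most $(2r+1)\delta$.
The vanishing of $h$ on $U_0'$ gives
\begin{equation}\label{EQ:sum}
\sum_{j=1}^r q_j(Tw_j)=0\qquad\text{for all }(w_1,\dots,w_r)\in Y.
\end{equation}
Let $S_j\subseteq W^n$ be the preimage of $Y$ under the inclusion of the $j$-th
summand of $(W^n)^r$. It has codimension at most $(2r+1)\delta$, and $q_j$ vanishes
on $T(S_j)$ by \eqref{EQ:sum}. Therefore $T(S_1\cap\dots\cap S_r)$ is totally
isotropic for $n\times Q$, and its dimension is at least $nk-r(2r+1)\delta$.
\end{proof}

\section{Nonlocal Games}\label{sec:games}

For our purposes, a \emph{game} $G$ consists of:
\begin{itemize}
\item a finite set of questions, and a nonempty finite set $A_x$ of answers for each
question $x$;
\item a list $(x_1,y_1),\dots,(x_m,y_m)$ of pairs of questions, with $m\geq 1$;
\item a set $D_e\subseteq A_{x_e}\times A_{y_e}$ of accepted answers for each
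$e\in\{1,\dots,m\}$.
\end{itemize}
Repetitions in the list are allowed, so it can represent any rational probability
distribution on pairs of questions.

A (synchronous) \emph{strategy} of dimension $n$ assigns to each question $x$ a
family $(P^x_a)_{a\in A_x}$ of orthogonal projections of $\C^n$ whose sum is the
identity. Its \emph{value} is
\[
\frac1{mn}\sum_{e=1}^m\ \sum_{(a,b)\in D_e}\Tr\big(P^{x_e}_aP^{y_e}_b\big).
\]
The strategy \emph{commutes along edges} if $P^{x_e}_a$ commutes with
$P^{y_e}_b$ for all $e,a,b$. It is \emph{rational} if all the matrices $P^x_a$
have rational entries.

\begin{thm}[{\cite{JNVWY}, \cite{BCV}}]\label{TH:MIP}
There is an algorithm which turns a Turing machine $M$ into a game $G_M$ such that:
\begin{enumerate}[label=(\roman*)]
\item If $M$ halts, then $G_M$ has a rational strategy of value $1$ which commutes
along edges.
\item If $M$ does not halt, then every strategy for $G_M$ has value at most
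$\frac12$.
\end{enumerate}
\end{thm}

This is contained in the main theorem of \cite{BCV}, known as
$\mathrm{TailoredMIP}^*=\mathrm{RE}$. In the perfect strategies produced there, the
measurement at each question is the joint spectral decomposition of commuting
signed permutation matrices $X_1,\dots,X_l$ with $X_s^2=1$. The projections are the
products $\prod_s\frac12(1\pm X_s)$, so they are rational.

We attach to a game $G$ a graph $\Gamma(G)$, following \cite{FGLSS}.
Its vertices are the triples $(e,a,b)$ with $(a,b)\in D_e$, where we require
$a=b$ if $x_e=y_e$. Such a vertex is said to \emph{assign} the answer $a$ to $x_e$
and the answer $b$ to $y_e$. Two vertices are adjacent if they assign different
answers to some question. Compare the next lemma with \cite{MRV}.

\begin{lem}\label{LM:game-graph}
Let $G$ be a game with $m$ pairs of questions and let $\Gamma=\Gamma(G)$.
\begin{enumerate}[label=(\roman*)]
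\item If $G$ has a rational strategy of dimension $n$ and value $1$ which commutes
along edges, then $i_\Q(n\times Q_\Gamma)\geq nm$.
\item If every strategy for $G$ has value at most $\frac12$, then
$\iota_\R(Q_\Gamma)\leq \frac m2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Proposition~\ref{PR:graphs} in both parts.

(i) For a vertex $v=(e,a,b)$, let $S_v\subseteq\Q^n$ be the image of the projection
$P^{x_e}_aP^{y_e}_b$. It lies in the images of both factors, so $(S_v)$ is a
packing. Moreover, $\dim S_v=\Tr(P^{x_e}_aP^{y_e}_b)$. This trace is $0$ for the
excluded triples with $x_e=y_e$ and $a\neq b$. The size of the packing is therefore
$mn$ times the value of the strategy.

(ii) Let $(S_v)$ be a packing in $\R^n$. For a question $x$ and $a\in A_x$, let
$E^x_a$ be the sum of the $S_v$ over all vertices $v$ assigning $a$ to $x$.
For fixed $x$, these spaces are pairwise orthogonal, and after enlarging one of them
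we may assume that their sum is $\R^n$. The orthogonal projections $P^x_a$ onto
them form a strategy.

Let $v=(e,a,b)$ be a vertex. The positive semidefinite operator
$P^{x_e}_aP^{y_e}_bP^{x_e}_a$ is the identity on $S_v$, so
$\Tr(P^{x_e}_aP^{y_e}_b)\geq\dim S_v$. All terms in the value of a strategy are
nonnegative, so summing over $v$ gives $\sum_v\dim S_v\leq\frac12mn$.
\end{proof}

\section{Proof of Theorems~\ref{TH:A} and~\ref{TH:B}}\label{sec:AB}

Given a Turing machine $M$, write $\Gamma=\Gamma(G_M)$ and let $m$ be the number
of pairs of questions in $G_M$. By Theorem~\ref{TH:MIP} and
Lemma~\ref{LM:game-graph},
\begin{equation}\label{EQ:gap}
\begin{aligned}
M\text{ halts}\quad&\Longrightarrow\quad
i_\Q(n\times Q_\Gamma)\geq nm\ \text{ for some }n,\\
M\text{ does not halt}\quad&\Longrightarrow\quad \iota_\R(Q_\Gamma)\leq m/2.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TH:A}]
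Let $Q$ be obtained from $Q_\Gamma$ by adding $m$ new variables $t_1,\dots,t_m$ and
the $m$ forms $t_1^2,\dots,t_m^2$. Over a real field, this does not change the Witt
index of any multiple. It ensures that $Q$ consists of $r\geq 1$ forms in at least
$m$ variables. Apply Theorem~\ref{TH:three} to $Q$ with $k=m$, and set
\[
\rho=2r(2r+1),\qquad Q_M=\rho\times Q',\qquad N=\rho N'.
\]
Then $Q_M$ is a nonsingular triple in $N$ variables, and $\kappa N=\rho k'$.

Suppose that $M$ halts, and take $n$ as in \eqref{EQ:gap}.
By Theorem~\ref{TH:three}(ii), $i_\Q(4n\times Q_M)\geq 4n\kappa N$.
By part (i) of that theorem, $\iota_\R(Q_M)\leq\kappa N$.
Assertion (i) now follows from \eqref{EQ:sup} and Lemma~\ref{LM:sandwich}.

Suppose that $M$ does not halt. Dividing the inequality of
Theorem~\ref{TH:three}(iii) by $n$ and letting $n\to\infty$ gives
\[
\tfrac12\leq m-\iota_\R(Q)\leq r(2r+1)\big(k'-\iota_\R(Q')\big).
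\]
Hence $\iota_K(Q_M)\leq\rho\,\iota_\R(Q')\leq\rho k'-1$, which is (ii).

Finally, suppose that an algorithm computed $\iota_K$ with error at most $C$.
Running it on $c\times Q_M$, for an integer $c>2C$, would decide whether $M$ halts.
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:B}]
Choose $\ell\in\N$ with $2^\ell>C^2$, and let $\Delta$ be the $\ell$-th
lexicographic power of $\Gamma$. Combine \eqref{EQ:gap} with
Lemmas~\ref{LM:sandwich} and~\ref{LM:lex}. If $M$ halts, then
$\iota_K(Q_\Delta)\geq m^\ell$, and otherwise
$\iota_K(Q_\Delta)\leq 2^{-\ell}m^\ell$. An approximation within a factor $C$
would distinguish the two cases.
\end{proof}

We can now make precise the claim that \eqref{EQ:pairs} has no counterpart for
triples.

\begin{cor}\label{CR:no-formula}
Suppose that an algorithm lists, for each nonsingular rational triple $Q$, a
sequence of rational numbers $b_1(Q),b_2(Q),\dots$, all of which are at least
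$\iota_\R(Q)$. Then for every $c\in\N$ there is a nonsingular rational triple $Q$
with
\[
\inf_l b_l(Q)\geq\iota_\R(Q)+c.
\]
\end{cor}

\begin{proof}
Assume that this fails for some $c$, and let $Q_M$ be as in Theorem~\ref{TH:A}.
If $M$ does not halt, then some $l$ satisfies
\[
b_l(c\times Q_M)<\iota_\R(c\times Q_M)+c\leq c\kappa N.
\]
If $M$ halts, then $b_l(c\times Q_M)\geq c\kappa N$ for all $l$.
Running $M$ while searching for an $l$ with $b_l(c\times Q_M)<c\kappa N$ would
therefore solve the halting problem.
\end{proof}

This applies, for instance, to the bounds of Example~\ref{EX:bounds}, taken over
rational matrices $X_j$ of all sizes.

\section{Proof of Theorem~\ref{TH:C} and Corollary~\ref{CR:D}}\label{sec:C}

Let $Q=(q_1,\dots,q_r)$ be a nonsingular system on an $N$-dimensional $K$-vector
space $V$, and fix a nondegenerate form $q$ in its span. Define $J_j\in\End(V)$ by
$q_j(x,y)=q(x,J_jy)$, and let $B\subseteq\End(V)$ be the unital subalgebra
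generated by $J_1,\dots,J_r$. Orthogonal complements are taken with respect to $q$.
Since the $J_j$ are self-adjoint, the orthogonal complement of a $B$-submodule is
a $B$-submodule.

Call a subspace $\Lambda$ \emph{admissible} if it is a $B$-submodule on which $q$
vanishes. It is then totally isotropic for $Q$, and $\Lambda^\perp/\Lambda$
inherits a $B$-module structure and a nonsingular system. We use the same
terminology for multiples of $V$ and for such subquotients. If $\Lambda$ is a
maximal admissible subspace, we call $\Lambda^\perp/\Lambda$ the \emph{core}.
The next lemma belongs to the theory of Quebbemann, Scharlau and Schulte
\cite{QSS}; we include the short proof.

\begin{lem}\label{LM:core}
The core is independent of $\Lambda$ up to $B$-linear isometry, and it is an
orthogonal sum of simple $B$-modules.
\end{lem}

\begin{proof}
Let $\Lambda,\Lambda'$ be maximal admissible subspaces. As
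$\Lambda+(\Lambda'\cap\Lambda^\perp)$ is admissible, we have
$\Lambda'\cap\Lambda^\perp=\Lambda\cap\Lambda'$, and likewise
$\Lambda\cap\Lambda'^\perp=\Lambda\cap\Lambda'$. Taking orthogonal complements in
the first equality gives $\Lambda^\perp\subseteq\Lambda'^\perp+\Lambda$.
Thus the natural map
\[
(\Lambda^\perp\cap\Lambda'^\perp)/(\Lambda\cap\Lambda')\to\Lambda^\perp/\Lambda
\]
is bijective. Its source is symmetric in $\Lambda$ and $\Lambda'$, which proves the
first claim. If $S$ is a submodule of the core, then $S\cap S^\perp$ is admissible,
hence zero. This proves the second claim.
\end{proof}

\begin{lem}\label{LM:alternative}
Suppose that $K$ is real closed. Then either the core of $V^2$ is zero, or the
core of $V^n$ has dimension at least $n$ for every $n$.
\end{lem}

\begin{proof}
By Lemma~\ref{LM:core}, we may replace $V$ by its core. Its isotypic components are
pairwise orthogonal, and submodules of $V^n$ decompose along them. So we may assume
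$V=S^l$, where $S$ is a simple module carrying a nondegenerate form.
Let $D=\End_B(S)$, with the adjoint involution $*$. The form on $V$ corresponds to a
hermitian form of rank $l$ over $(D,*)$. Admissible subspaces of $V^n$ correspond to
totally isotropic $D$-subspaces of its $n$-fold multiple. In particular, the
hermitian form is anisotropic.

The division algebra $D$ is $K$, $K(\sqrt{-1})$ or the quaternions over $K$.
If $*$ is the standard conjugation (the identity when $D=K$), then an anisotropic
hermitian form is definite. All its multiples are then anisotropic, so $V^n$ is its
own core. In the remaining cases, $*$ fixes an element $d$ with $d^2=-1$.
Then $d^*d=-1$, so twice any hermitian form is hyperbolic, and the core of $V^2$
is zero.
\end{proof}

\begin{lem}\label{LM:gap}
Suppose that $K$ is real closed and that the core of $V^2$ is nonzero. Then
$\iota(Q)\leq\frac N2-\frac1{4N^2}$.
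\end{lem}

\begin{proof}
Let $U\subseteq V^n$ be totally isotropic for $n\times Q$, and put
\[
\delta=\dim(U^\perp/U)=nN-2\dim U.
\]
Since $q(U,J_jU)=q_j(U,U)=0$, we have $J_jU\subseteq U^\perp$ for all $j$.

Choose a basis $b_1=1,b_2,\dots,b_m$ of $B$ such that each $b_l$ with $l>1$ has the
form $J_jb_{l'}$ with $l'<l$. Define $U_1=U$ and
$U_l=\{u\in U_{l-1}\mid b_lu\in U\}$. For $u\in U_{l-1}$ we have $b_{l'}u\in U$, so
$b_lu\in U^\perp$. Therefore $U_l$ has codimension at most $\delta$ in $U_{l-1}$.

The submodule $BU_m$ lies in $U$, so it is admissible, and it contains $U_m$.
By Lemma~\ref{LM:alternative}, admissible subspaces of $V^n$ have dimension at most
$\frac12(nN-n)$. Thus
\[
\tfrac12(nN-\delta)-(m-1)\delta\leq\tfrac12(nN-n),
\]
that is, $(2m-1)\delta\geq n$. Since $m\leq N^2$, we conclude that
$\dim U\leq n\big(\frac N2-\frac1{4N^2}\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:C}]
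The implications (a)$\implies$(b)$\implies$(c) are immediate. Assume (c).
If $K$ is real closed, then the core of $V^2$ is zero by Lemma~\ref{LM:gap}, so (a)
holds with $n=2$.

In general, let $\overline V=\Lambda^\perp/\Lambda$ be the core of $V$, and let
$\overline Q$ be the induced system. Let $R$ be a real closure of $K$.
By Lemmas~\ref{LM:core} and~\ref{LM:gap}, $\overline V_R^{\,2}$ has an admissible
subspace of half its dimension. The module $\overline V_R^{\,2}$ is semisimple,
because $\overline V$ is semisimple and the characteristic is $0$. So this subspace
has a complementary submodule. Since $2$ is invertible, the complement can be chosen
totally isotropic for $q$, hence admissible. Thus $2\times\overline Q_R$ is hyperbolic.

By First's theorem \cite{First}, a system which has a hyperbolic multiple over every
real closure of $K$ has a hyperbolic $n$-fold multiple over $K$, with $n$ a power
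of $2$. Apply this to $\overline Q$. As $\overline Q$ is nonsingular, we obtain a
totally isotropic subspace of $\overline V^n$ of half the dimension. Its preimage in
$(\Lambda^\perp)^n$ is totally isotropic for $n\times Q$ and has dimension
$\frac12nN$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:D}]
The implication (a)$\implies$(b) follows from Proposition~\ref{PR:pairs} when
$r\leq 2$, and from Theorem~\ref{TH:C} when $\kappa=\frac12$.

If $Q$ has a multiplier, then $\iota_\R(Q)\geq\kappa N$ by \eqref{EQ:sup}, so
(b)$\implies$(c). Tarski's theorem lets us test whether a given $n$ is a multiplier.
This gives (c)$\implies$(d) and (b)$\implies$(e).

Finally, suppose that $r\geq 3$ and $\kappa<\frac12$. Add $r-3$ zero forms to the
triple $Q_M$ of Theorem~\ref{TH:A}. For the resulting system, having a multiplier
and satisfying $\iota_\R\geq\kappa N$ are each equivalent to the halting of $M$.
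Hence both (d) and (e) fail.
\end{proof}

\end{document}
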